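\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\rd{\mathrm{d}}
\DeclareMathOperator{\LCH}{LCH}
\DeclareMathOperator{\tb}{tb}

\title{Lagrangian fillings of Legendrian knots that cannot be made exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
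We show that exactness is a genuine restriction on orientable Lagrangian fillings of Legendrian knots in the standard contact $3$-sphere. We construct (1) for every $g\ge 3$, a Legendrian knot that bounds an embedded Lagrangian surface of genus $g$ with vanishing Maslov class, but no exact Lagrangian with vanishing Maslov class; (2) a link of three trefoils whose components bound pairwise disjoint Lagrangian surfaces, but not pairwise disjoint exact ones. In particular, an orientable Lagrangian filling of a knot need not be Lagrangian isotopic to an exact one. The obstruction is a pigeonhole argument over the field with two elements, and it disappears over large fields.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study a Legendrian knot $K$ in the standard contact $3$-sphere is to ask which surfaces it bounds in the symplectic $4$-ball. Chantraine \cite{Cha10} proved that if $K$ has an orientable \emph{Lagrangian filling} of genus $g$, then $g$ is the slice genus, $\tb(K)=2g-1$, and the rotation number vanishes. The finer obstructions come from holomorphic curves \cite{Ekh,EHK,DR}. They apply to \emph{exact} fillings, on which the Liouville form has a primitive, and they are strongest when the Maslov class vanishes. The standard constructions \cite{EHK,BST} also produce exact fillings. Thus there is an inclusion
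\[
\{\text{exact orientable fillings}\}\subseteq\{\text{orientable Lagrangian fillings}\},
\]
and one would like to know whether anything is lost by working on the left.

\begin{question}\label{q:main}
Can every orientable Lagrangian filling of a Legendrian knot be deformed, through Lagrangian fillings, to an exact one? Does a knot with a Maslov zero Lagrangian filling at least have some Maslov zero exact filling?
\end{question}

Several neighboring questions have negative answers. Ghiggini \cite{Ghi} found strongly fillable contact $3$-manifolds with no Stein filling. Treumann and Zaslow \cite{TZ}, extending an example of Nadler, found Legendrian \emph{surfaces} with non-exact fillings but no graded exact ones. For knots and links, non-exact Lagrangian cobordisms with non-empty negative end appear in the work of Chantraine \cite{Cha15} and Lin \cite{Lin}, and non-orientable non-exact fillings are easily obtained from immersed ones by Lagrangian surgery \cite{Pol}. None of these examples concerns orientable fillings of knots, and to our knowledge Question \ref{q:main} has remained open. Our first theorem answers both parts.

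\begin{thmx}\label{thm:knot}
For every $g\ge 3$ there is a Legendrian knot $K_g$ that has an embedded orientable Lagrangian filling of genus $g$ with vanishing Maslov class, and has no exact Lagrangian filling with vanishing Maslov class.
\end{thmx}

The Maslov class is constant in families, so we obtain a statement in which it does not appear.

\begin{corollary}\label{cor:isotopy}
For every $g\ge 3$ there is an orientable Lagrangian filling of genus $g$ of a Legendrian knot that is not Lagrangian isotopic to an exact filling, even if the boundary is allowed to move by a Legendrian isotopy.
\end{corollary}

For links, exactness already restricts the topological type of the filling.

\begin{thmx}\label{thm:link}
For every $k\ge 3$ there is a Legendrian link $\Lambda^k$ of $k$ trefoils whose components have pairwise disjoint Lagrangian fillings, each a punctured torus with vanishing Maslov class. The components do not have pairwise disjoint exact Lagrangian fillings, orientable or not, of any Maslov class.
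\end{thmx}

The two halves of the proof compare one quantity in two ways. We arrange $k$ fillings of the trefoil so that they meet only along a common circle. A non-exact deformation assigns a real number, the flux, to this circle on each filling. Once the $k$ numbers are distinct, the fillings are disjoint. On the algebraic side, an exact filling assigns to each trefoil an element $a_i\in\F_2$, the value of its augmentation on one crossing. We show that the Seidel isomorphism forces these $k$ elements to be distinct as well, which is impossible for $k\ge3$. The use of finite fields to exclude exact fillings goes back to \cite{TZ}, where the argument is a point count over large fields.

\begin{remark}
We do not settle the existence question with no condition on the Maslov class. The knots $K_g$ do have exact orientable fillings, necessarily with non-zero Maslov class; see Proposition \ref{prop:maslov}. We also leave open genus $1$ and $2$. Disks are automatically exact.
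\end{remark}

\subsection*{Organization of the paper}
In \S\ref{s:geometry} we define $\Lambda^k$ and $K_k$ and construct their non-exact fillings. In \S\ref{s:LCH} we recall linearized Legendrian contact homology and the Seidel isomorphism. The main computation and the proofs of Theorems \ref{thm:knot} and \ref{thm:link} are in \S\ref{s:obstruction}. In \S\ref{s:comparison} we discuss the roles of the field and of the Maslov class, and compare with other obstructions.

\section{Geometric constructions}\label{s:geometry}

\subsection{Fillings and fronts}
As usual \cite{Cha10,EHK}, we replace the ball by the symplectization $(\R_t\times\R^3,\omega=\rd(e^t\alpha))$ of $\alpha=\rd z-y\,\rd x$.

\begin{definition}
A \emph{Lagrangian filling} of a Legendrian link $\Lambda\subset\R^3$ is an embedded Lagrangian surface $L\subset \R\times \R^3$ without closed components such that, for some $t_0$, the set $L\cap\{t\le t_0\}$ is compact and $L\cap\{t\ge t_0\}=[t_0,\infty)\times\Lambda$. It is \emph{exact} if $e^t\alpha|_L$ is exact.
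\end{definition}

We write fronts as words, read from left to right, with strands numbered from the top. The letters $\ell_p$, $r_p$ and $\sigma_p$ denote a left cusp, a right cusp and a crossing in positions $p,p+1$. The first Reidemeister move inserts or deletes a subword $\ell_p\sigma_{p+1}r_p$ or $\ell_{p+1}\sigma_pr_{p+1}$.

A \emph{Maslov potential} assigns an integer to each arc between cusps, so that at each cusp the upper branch exceeds the lower branch by one. A Lagrangian has vanishing Maslov class exactly when it admits a \emph{grading}, that is, a real lift of its squared phase. Gradings of the cylinder over $\Lambda$ correspond to Maslov potentials on $\Lambda$.

\begin{proposition}[\cite{Cha10,EHK,BST}]\label{prop:moves}
Suppose that $\Lambda_+$ is obtained from $\Lambda_-$ by a Legendrian isotopy, by adding a split unknot $\ell_1r_1$, or by deleting a subword $r_p\ell_p$ (a \emph{saddle}). Then there is an embedded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$. It consists of cylinders, together with a disk in the second case and a band in the third. A Maslov potential or an orientation of $\Lambda_-$ extends over the cobordism, provided that in the third case it matches at the two cusps. A sequence of these moves that starts from the empty link gives an exact filling.
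\end{proposition}

Consider the fronts
\begin{align*}
U&=\ell_1\,(\ell_1\sigma_2r_1)(\ell_1\sigma_2r_1)(\ell_1\sigma_2r_1)\,r_1,\\
H&=\ell_1\,(\ell_1\sigma_2r_1)(\ell_1\sigma_2\sigma_2r_1)\,r_1,\\
T&=\ell_1\,(\ell_1\sigma_2\sigma_2\sigma_2r_1)\,r_1.
\end{align*}
The first is the standard unknot with three Reidemeister kinks, the second is a Hopf link, and the third is the trefoil with $\tb=1$. Each of $H$ and $T$ arises from the previous front by a saddle. We use the Maslov potential that equals $2,1,1,0$ from top to bottom wherever there are four strands. Both saddles respect it. Hence $H$ has a graded filling $A$ that is an annulus.

\subsection{The links $\Lambda^k$ and the knots $K_k$}\label{ss:fronts}
Fix $k\ge2$ and a small $s>0$. Let $H_i$ be the translate of $H$ by $-is$ in the $z$-direction, and let $H^{(k)}=H_1\cup\dots\cup H_k$. We call $H_i$ the $i$th \emph{copy}, so the first copy is the highest.

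In the front of $H^{(k)}$, the $p$th strand of $H$ becomes a \emph{bunch} of parallel strands $p_1,\dots,p_k$. A crossing becomes a $k\times k$ \emph{grid}. A right cusp in positions $p,p+1$ becomes a shuffle $w$, followed by $k$ stacked right cusps. The shuffle rearranges the two bunches into the order
\[
p_1,\ (p+1)_1,\ p_2,\ (p+1)_2,\ \dots,\ p_k,\ (p+1)_k.
\]
In it, $p_j$ descends across $(p+1)_i$ once for each $j>i$, and there are no other crossings. A left cusp becomes $k$ stacked left cusps, followed by the mirror image $\overline w$ of $w$.

The subword $r_1\ell_1$ of $H$ gives $k$ right cusps of $H^{(k)}$ that face $k$ left cusps.

\begin{definition}
The link $\Lambda^k$ is obtained from $H^{(k)}$ by $k$ saddles, the $i$th of which joins the two facing cusps of the $i$th copy.
\end{definition}

Each component of $\Lambda^k$ has the front $T$. From left to right, the front of $\Lambda^k$ consists of:
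\begin{enumerate}
\item[(F1)] $2k$ stacked left cusps, then $\overline w$ on bunches $1,2$ and $\overline w$ on bunches $3,4$;
\item[(F2)] a grid on bunches $2,3$, called the $a$-grid;
\item[(F3)] the braid $w\overline w$ on bunches $1,2$;
\item[(F4)] two grids on bunches $2,3$, called the $b$-grid and the $c$-grid;
\item[(F5)] $w$ on bunches $1,2$ and $w$ on bunches $3,4$;
\item[(F6)] $2k$ stacked right cusps.
\end{enumerate}

\begin{example}
With $G=\sigma_4\sigma_3\sigma_5\sigma_4$, we have
$\Lambda^2=\ell_1^4\cdot\sigma_2\sigma_6\cdot G\cdot\sigma_2\sigma_2\cdot GG\cdot\sigma_2\sigma_6\cdot r_1^4$.
\end{example}

\begin{definition}
The front $K_k$ is obtained from $\Lambda^k$ by the following change between (F5) and (F6). The top $2k$ strands form $k$ pairs $(1_i,2_i)$. Insert a new left cusp between each two consecutive pairs, so that there are $2k-1$ pairs. Then insert the \emph{joining crossings} $\sigma_2\sigma_4\cdots\sigma_{4k-4}$, one between each two consecutive pairs. Finally, close all pairs by right cusps.
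\end{definition}

\begin{lemma}\label{lem:join}
The front $K_k$ is obtained from $\Lambda^k$ by a Legendrian isotopy and $k-1$ saddles, each of which joins two different components. In particular, $K_k$ is a knot.
\end{lemma}

\begin{proof}
In $K_k$, insert $r_p\ell_p$ on each pair $(1_i,2_i)$ with $i\ge2$, just to the left of the joining crossings. Below the first pair there is now a chain of $2k-2$ small eyes, each attached to the strand above it by one crossing. Delete them from the bottom up by the first Reidemeister move. The result is $\Lambda^k$. The whole chain belongs to the first component, so the inverse saddles join the first component to each of the others.
\end{proof}

We give the $i$th copy the Maslov potential
\begin{equation}\label{eqn:potential}
(2-2i,\ 1-2i,\ 1-2i,\ -2i)
\end{equation}
on bunches $1,2,3,4$. We give the new pair below $(1_i,2_i)$ the values $(1-2i,-2i)$. The two strands at each joining crossing then have equal potential, so this defines a Maslov potential on $K_k$ as well as on $\Lambda^k$. Shifting potentials by a connected sum is a standard device; compare \cite{BST}.

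\subsection{Parallel copies of the annulus}

\begin{lemma}\label{lem:parallel}
For small $s$, the links $H_i$ have graded annulus fillings $A_i$ with the following properties.
\begin{enumerate}
\item There is a circle $C$, a core of every $A_i$, such that $A_i\cap A_j=C$ for $i\ne j$.
\item Near $C$ there are coordinates $(\theta,r,p_\theta,p_r)$, with $\theta\in\R/2\pi\mathbb Z$, in which
\[
\omega=\rd\theta\wedge\rd p_\theta+\rd r\wedge\rd p_r,\qquad A_i=\{p_\theta=0,\ p_r=-isr\}.
\]
\item The grading of $A_i$ induces on $H_i$ the translate of the Maslov potential of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A$ with $S^1_\theta\times\R_r$ and let $C=\{r=0\}$. Choose a function $f$ on $A$ that equals $r^2/2$ near $C$, equals $e^t$ far out on both ends, and has no critical points outside $C$. Weinstein's neighborhood theorem gives coordinates near $C$ in which $\omega$ has the stated form and $A$ is the zero section. Extend $f$ to a function $F$ on $\R\times\R^3$ that equals $r^2/2$ near $C$ and equals $e^t$ outside a compact set.

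Let $\varphi^\tau$ be the flow of the vector field $X$ with $\iota_X\omega=\rd F$. Then $X=-\partial_z$ outside a compact set, and $X=-r\,\partial_{p_r}$ near $C$. Set $A_i=\varphi^{is}(A)$, with the grading transported by the flow. Properties (2) and (3) follow, and $C\subset A_i$.

For (1), it suffices to show that $A\cap\varphi^\tau(A)=C$ for small $\tau\neq0$. Otherwise there are $\tau_n\to0$, $\tau_n\ne 0$, and $q_n\in A\setminus C$ with $\varphi^{\tau_n}(q_n)\in A$. The points $q_n$ cannot go to infinity, since $H$ has no arbitrarily short Reeb chords. So a subsequence converges to some $q\in A$, and $X$ is tangent to $A$ at $q$. Since $A$ is Lagrangian, this means $\rd f(q)=0$, that is, $q\in C$. But near $C$ the flow changes $p_r$ by $-\tau r$, which is non-zero on $A\setminus C$. This is a contradiction.
\end{proof}

\subsection{Separating the copies by flux}
The next step is the classical displacement of a Lagrangian by a closed $1$-form. It is the only step that destroys exactness.

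\begin{proposition}\label{prop:fillings}
The components of $\Lambda^k$ have pairwise disjoint Lagrangian fillings $L_1,\dots,L_k$, each a punctured torus with vanishing Maslov class. The knot $K_k$ has an orientable Lagrangian filling of genus $k$ with vanishing Maslov class.
\end{proposition}

\begin{proof}
The $k$ saddles give an embedded cobordism from $H^{(k)}$ to $\Lambda^k$ with $k$ components. Translate it far up in the $t$-direction and glue it to $A_1\cup\dots\cup A_k$. We obtain embedded fillings $L_i'\supset C$ of the components of $\Lambda^k$, with $L_i'\cap L'_j=C$ for $i\ne j$. The saddles respect the Maslov potentials, so each $L_i'$ is graded, and hence orientable. It is an annulus with a band joining its two ends, so it is a punctured torus.

There is a loop in $L_i'$ that runs over the band and crosses $C$ exactly once. Its Poincar\'e dual is represented by a compactly supported closed $1$-form with non-zero period on $C$. After scaling it and adding a compactly supported exact form, we obtain a compactly supported closed $1$-form $\beta_i$ on $L_i'$ that equals $\rd\theta$ near $C$.

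Choose a smooth retraction $\nu_i$ of a neighborhood of $L'_i$ onto $L_i'$ that is given near $C$ by
\[
(\theta,r,p_\theta,p_r)\mapsto(\theta,r,0,-isr).
\]
Define the symplectic vector field $Y_i$ on this neighborhood by $\iota_{Y_i}\omega=\nu_i^*\beta_i$. For small times its flow $\psi_i^\tau$ is defined on $L_i'$ and gives a compactly supported isotopy of embedded Lagrangians. Near $C$ we have $Y_i=-\partial_{p_\theta}$. Set $L_i=\psi_i^{i\eta}(L_i')$ for a small $\eta>0$.

We claim that the $L_i$ are pairwise disjoint. Otherwise, for some $i\neq j$, there are $\eta_n\to0$, $q_n\in L_i'$ and $q_n'\in L_j'$ with $\psi_i^{i\eta_n}(q_n)=\psi_j^{j\eta_n}(q'_n)$. The isotopies have compact support and the ends are disjoint, so these points stay in a compact set. Along a subsequence, $q_n$ and $q'_n$ converge to a common point of $L_i'\cap L_j'=C$. For large $n$, the $p_\theta$-coordinates of the two images are then $-i\eta_n$ and $-j\eta_n$, which is a contradiction. The Maslov class is invariant under Lagrangian isotopy, so the first assertion follows.

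Now glue the cobordism given by Lemma \ref{lem:join} on top of $L_1\sqcup\dots\sqcup L_k$. The result is a filling of $K_k$ diffeomorphic to the boundary connected sum of the $L_i$. It is orientable of genus $k$. Its first homology is generated by loops in the $L_i$, so its Maslov class vanishes.
\end{proof}

\section{Legendrian contact homology}\label{s:LCH}

\subsection{The algebra of a simple front}
A front is \emph{simple} if all its right cusps have the same $x$-coordinate. The fronts $T$, $\Lambda^k$ and $K_k$ can be drawn in this way. We recall Ng's description \cite[\S2]{Ng} of the Chekanov--Eliashberg algebra \cite{Che} of a simple front, with $\F_2$-coefficients.

The algebra $\cA$ is the free unital algebra on the crossings and right cusps. These correspond to the Reeb chords of a Legendrian isotopic link. Given a Maslov potential, a right cusp has degree $1$. The degree of a crossing is the potential of the descending strand minus that of the ascending strand, where we read from left to right.

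The differential $\partial$ has degree $-1$. For a generator $q$, it counts embedded disks whose rightmost point is $q$. The boundary of such a disk consists of an \emph{upper path} and a \emph{lower path}. Both run leftwards from $q$ along the front, and they stay disjoint until they meet at a left cusp. At a crossing, a path either goes straight or makes a \emph{corner}. At a corner of the upper path the disk covers only the bottom quadrant, and at a corner of the lower path it covers only the top quadrant. Each disk contributes the word of its corners, read counterclockwise. If $q$ is a right cusp, one adds $1$.

Let $\F$ be a field of characteristic $2$. An \emph{augmentation} is a unital ring map $\epsilon:\cA\to\F$ with $\epsilon\circ\partial=0$. It is \emph{graded} if it vanishes on generators of non-zero degree. The linearized differential $\partial^\epsilon$ acts on the $\F$-span of the generators. It is obtained from $\partial$ by replacing each word $q_1\cdots q_m$ with
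\[
\sum_{n=1}^m\Big(\prod_{n'\ne n}\epsilon(q_{n'})\Big)q_n .
\]
Its homology is denoted by $\LCH^\epsilon$.

\begin{example}\label{ex:trefoil}
Let $a,b,c$ be the crossings of $T$ from left to right, and let $\rho^+$ and $\rho^-$ be its upper and lower right cusps. Then $\partial a=\partial b=\partial c=0$, and
\[
\partial\rho^+=1+a+c+abc,\qquad \partial\rho^-=1+a+c+cba.
\]
For any augmentation,
\[
\partial^\epsilon\rho^+=\partial^\epsilon\rho^-=(1+\epsilon(bc))\,a+\epsilon(ac)\,b+(1+\epsilon(ab))\,c.
\]
If the first and last coefficients vanish, then the middle one does not. So $\partial^\epsilon$ has rank one and $\dim\LCH^\epsilon(T)=3$.
\end{example}

\subsection{Augmentations from exact fillings}
We use the following theorem. The augmentation is constructed in \cite{EHK}. Parts (2) and (3) are the Seidel isomorphism, due to Ekholm \cite{Ekh} and Dimitroglou Rizell \cite{DR}. See \cite[Theorem 4.1]{CT} for the ungraded form and \cite[Theorem 6.11]{EN} for the graded form.

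\begin{theorem}\label{thm:seidel}
An exact Lagrangian filling $N$ of a Legendrian link $\Lambda$ induces an augmentation $\epsilon:\cA(\Lambda)\to\F_2$ with the following properties.
\begin{enumerate}
\item It vanishes on every Reeb chord whose endpoints lie on different components of $N$.
\item We have $\dim\LCH^\epsilon(\Lambda)=\dim H_*(N;\F_2)$.
\item If $\Lambda$ is a knot and the Maslov class of $N$ vanishes, then $\epsilon$ is graded and $\LCH_d^\epsilon(\Lambda)\cong H^{1-d}(N;\F_2)$ for all $d$.
\end{enumerate}
\end{theorem}

Part (1) holds because $\epsilon$ counts holomorphic disks with a single boundary puncture, and the boundary of such a disk is connected. By Proposition \ref{prop:moves}, the existence of exact fillings of the kinds considered here is invariant under Legendrian isotopy. We may therefore apply Theorem \ref{thm:seidel} to the algebra of a simple front.

\section{From repeated values to non-fillability}\label{s:obstruction}

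\subsection{Mixed crossings}\label{ss:mixed}
The fronts $\Lambda^k$ and $K_k$ agree in the regions (F1)--(F5). A crossing in these regions has \emph{type} $(j,i)$ if its descending strand lies in the $j$th copy and its ascending strand lies in the $i$th copy. It is \emph{pure} if $i=j$ and \emph{mixed} otherwise. By \eqref{eqn:potential}, the crossings in these regions and their degrees are as follows.
\begin{enumerate}
\item For all $i,j$, the three grids contain crossings $a^{ji},b^{ji},c^{ji}$ of type $(j,i)$. They have degree $-2(j-i)$.
\item For $j>i$, the three shuffles $w$ contain crossings of type $(j,i)$ and degree $1-2(j-i)$. We write $e^{ji}$ for the one in (F3), $u^{ji}$ for the one on bunches $1,2$ in (F5), and $v^{ji}$ for the one on bunches $3,4$ in (F5).
\item For $j>i$, the three shuffles $\overline w$ contain crossings of type $(i,j)$ and degree $2(j-i)-1$.
\end{enumerate}
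The remaining generators are right cusps, of degree $1$, and, for $K_k$, joining crossings, of degree $0$. Two consequences are used below. No mixed crossing has degree $0$. The generators of negative degree are exactly the crossings of type $(j,i)$ with $j>i$.

A disk lies to the left of the generator at which it starts. So each crossing in (F1)--(F5) has the same differential in $\Lambda^k$ and in $K_k$. Within these regions, the boundary of a disk changes copy only at corners. Hence, if the disk starts at a crossing of type $(j,i)$, the types of its corners form a chain
\begin{equation}\label{eqn:chain}
(j,i_1),\ (i_1,i_2),\ \dots,\ (i_m,i).
\end{equation}
This is Mishachev's link grading \cite{Mis}. The same holds, with $j=i$, for the right cusps of the $i$th component of $\Lambda^k$.

\subsection{A determinant}
Let $\epsilon$ be an $\F$-valued augmentation of $\Lambda^k$ or of $K_k$ that vanishes on all mixed crossings. Write
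\[
a_i=\epsilon(a^{ii}),\qquad b_i=\epsilon(b^{ii}),\qquad c_i=\epsilon(c^{ii}).
\]
Consider the right cusp that closes the strands $3_i,4_i$. These strands take no part in the joining crossings. The disks that start at this cusp and have no mixed corner stay on the $i$th copy, and they are the disks of $\partial\rho^-$ in Example \ref{ex:trefoil}. Therefore $1+a_i+c_i+a_ib_ic_i=0$, that is,
\begin{equation}\label{eqn:relation}
c_i(1+a_ib_i)=1+a_i.
\end{equation}

For $j>i$, let $C^{ji}$ be the span of the six crossings of type $(j,i)$.

\begin{proposition}\label{prop:det}
The space $C^{ji}$ is a subcomplex for $\partial^\epsilon$. If $a_i\ne a_j$, it is acyclic. If $a_i=a_j$, its homology in degree $-2(j-i)$ is non-zero.
\end{proposition}

\begin{proof}
Let $q$ be a crossing of type $(j,i)$. By \eqref{eqn:chain}, every word in $\partial q$ contains a mixed letter. It contributes to $\partial^\epsilon q$ only if it contains exactly one. That letter then has type $(j,i)$ and is the one retained, so $C^{ji}$ is a subcomplex. The other corners are pure crossings in the $i$th or $j$th copy, and they have degree $0$. So the mixed corner has degree $|q|-1$. It follows that
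\[
\partial^\epsilon a^{ji}=\partial^\epsilon b^{ji}=\partial^\epsilon c^{ji}=0,
\]
and that the contributing disks that start at $e^{ji}$, $u^{ji}$ or $v^{ji}$ have all their corners in the grids. In particular, their boundary paths go straight through all shuffles.

We record how a path passes leftwards through a grid. A lower path that enters in bunch $2$ either makes one corner and leaves in bunch $2$, or goes straight and leaves in bunch $3$. A lower path that enters in bunch $3$ must go straight, and it leaves in bunch $2$. For an upper path the same rules hold with bunches $2$ and $3$ exchanged.

\emph{Disks starting at $e^{ji}$.} The upper path follows the strand $1_j$ to its left cusp. The lower path starts on $2_i$ and must end on $2_j$. So it makes a corner at $a^{ji}$, and
\[
\partial^\epsilon e^{ji}=a^{ji}.
\]

\emph{Disks starting at $u^{ji}$.} Again the upper path follows $1_j$, and the lower path runs from $2_i$ to $2_j$. By the rules above, it has a corner in the $a$-grid only, in the $c$-grid only, or in all three grids. Suppose that the mixed corner is $a^{ji}$. Then the lower path lies on $2_i$ in the region (F3), where $2_i$ crosses $1_j$. The two paths would meet, so there is no such disk. In the other cases the lower path lies on $2_j$ or $3_j$ in (F3), and the paths stay disjoint. The remaining words are
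\[
c^{ji},\qquad a^{jj}b^{ji}c^{ii},\qquad a^{jj}b^{jj}c^{ji}.
\]
Thus
\[
\partial^\epsilon u^{ji}=a_jc_i\,b^{ji}+(1+a_jb_j)\,c^{ji}.
\]

\emph{Disks starting at $v^{ji}$.} The lower path follows $4_i$ to its left cusp. The upper path runs from $3_j$ to $3_i$, with a corner in the $a$-grid only, in the $c$-grid only, or in all three grids. The strand $4_i$ takes no part in (F3), so every choice gives a disk. The words are
\[
a^{ji},\qquad c^{ji},\qquad c^{ji}b^{ii}a^{ii},\qquad c^{jj}b^{ji}a^{ii},\qquad c^{jj}b^{jj}a^{ji}.
\]
Thus
\[
\partial^\epsilon v^{ji}=(1+b_jc_j)\,a^{ji}+a_ic_j\,b^{ji}+(1+a_ib_i)\,c^{ji}.
\]

So $C^{ji}$ consists of two $3$-dimensional spaces, in degrees $1-2(j-i)$ and $-2(j-i)$, and a map between them. By \eqref{eqn:relation}, the determinant of this map is
\begin{align*}
\det\begin{pmatrix}1&0&0\\0&a_jc_i&1+a_jb_j\\1+b_jc_j&a_ic_j&1+a_ib_i\end{pmatrix}
&=a_jc_i(1+a_ib_i)+a_ic_j(1+a_jb_j)\\
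&=a_j(1+a_i)+a_i(1+a_j)\\
&=a_i+a_j.
\end{align*}
The proposition follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
Take $k=g\ge3$. Proposition \ref{prop:fillings} provides the Lagrangian filling of $K_g$.

Suppose that $N$ is an exact filling of $K_g$ with vanishing Maslov class. By Theorem \ref{thm:seidel}, it induces a graded augmentation $\epsilon$ with values in $\F_2$ such that $\LCH_d^\epsilon(K_g)=0$ for all $d\le-2$. No mixed crossing has degree $0$, so $\epsilon$ vanishes on all mixed crossings. The part of the linearized complex in negative degrees is $\bigoplus_{j>i}C^{ji}$. Hence
\[
\LCH^\epsilon_d(K_g)=\bigoplus_{j>i}H_d(C^{ji})\qquad\text{for } d\le -2.
\]
Since $g\ge3$, two of the elements $a_1,\dots,a_g\in\F_2$ are equal, say $a_i=a_j$ with $j>i$. By Proposition \ref{prop:det}, $\LCH^\epsilon_{-2(j-i)}(K_g)\ne0$. This is a contradiction.
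\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isotopy}]
A Lagrangian isotopy from the filling in Theorem \ref{thm:knot} to an exact filling would produce an exact filling, with vanishing Maslov class, of a knot Legendrian isotopic to $K_g$. By Proposition \ref{prop:moves}, $K_g$ itself would have such a filling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
The disjoint fillings are given by Proposition \ref{prop:fillings}.

Suppose that $N_1,\dots,N_k$ are pairwise disjoint exact fillings of the components of $\Lambda^k$. Each $N_i$ has one end, so the primitive of $e^t\alpha$ on it can be chosen to vanish at infinity. Thus $N=N_1\cup\dots\cup N_k$ is an exact filling of $\Lambda^k$. Theorem \ref{thm:seidel}(2), applied to each $N_i$, and Example \ref{ex:trefoil} give $\dim H_*(N_i;\F_2)=3$. Applying the same theorem to $N$, we find that the augmentation $\epsilon$ induced by $N$ satisfies
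\begin{equation}\label{eqn:3k}
\dim\LCH^\epsilon(\Lambda^k)=3k.
\end{equation}

By Theorem \ref{thm:seidel}(1), $\epsilon$ vanishes on all mixed crossings. By \eqref{eqn:chain}, the linearized complex splits as a direct sum according to type, where the right cusps of the $i$th component have type $(i,i)$. A word in the differential of a generator of type $(i,i)$ has either no mixed letters or at least two. So the summand of type $(i,i)$ is a linearized complex of $T$, and its homology has dimension $3$. By \eqref{eqn:3k}, all other summands are acyclic. Proposition \ref{prop:det} now shows that $a_1,\dots,a_k$ are distinct elements of $\F_2$. This is impossible for $k\ge3$.
\end{proof}

\section{Comparisons and further remarks}\label{s:comparison}

\subsection{Larger fields}
The obstruction in Theorem \ref{thm:knot} depends on the size of the field, in the following precise sense.

\begin{proposition}\label{prop:field}
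Let $\F$ be a field of characteristic $2$. The knot $K_k$ has a graded $\F$-valued augmentation whose linearized homology vanishes in all degrees $d\le-2$ if and only if $\F$ has at least $k$ elements.
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm:knot}, the vanishing is equivalent to the $a_i$ being distinct. This proves necessity.

Conversely, choose distinct $a_1,\dots,a_k\in\F$ and set $b_i=0$ and $c_i=1+a_i$. Let $\epsilon$ take these values on the pure crossings, the value $1$ on the joining crossings, and the value $0$ on all other generators. We must check that $\epsilon(\partial q)=0$ when $q$ has degree $1$.

If $q$ is a mixed crossing, every word in $\partial q$ has a mixed letter. If $q$ is one of the lower $k$ right cusps, the condition is \eqref{eqn:relation}, which holds. Let $q$ be one of the upper $2k-1$ right cusps, and consider a disk without mixed corners that starts at $q$. Just to the left of the joining crossings, its two paths must lie on the same pair of strands, since otherwise they cannot meet at a left cusp. So they make corners at all joining crossings adjacent to the pair closed by $q$. If this is one of the new pairs, there is exactly one disk, and $\epsilon(\partial q)=1+1=0$. If it is the pair $(1_i,2_i)$, then $\epsilon(\partial q)=1+a_i+c_i+a_ib_ic_i=0$.
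\end{proof}

\subsection{The Maslov class}
The hypothesis on the Maslov class cannot be dropped for our knots.

\begin{proposition}\label{prop:maslov}
The knot $K_k$ has an orientable exact Lagrangian filling.
\end{proposition}

\begin{proof}
Orient all fronts by the parity of the Maslov potential \eqref{eqn:potential}. Removing the kink from $H$ gives the front $\ell_1\ell_1\sigma_2\sigma_2r_1r_1$. It consists of two vertical translates of the standard unknot, with opposite orientations. Hence $H^{(k)}$ is Legendrian isotopic to a union of $2k$ such translates, of which the upper $k$ have one orientation and the lower $k$ have the other.

Insert $r_p\ell_p$ between the two middle translates; this respects the orientations. The two translates become a single knot that runs along both sides of a Legendrian arc. Shrinking the arc turns this knot into a split standard unknot. By induction, $H^{(k)}$ is obtained from the empty link by orientation preserving moves as in Proposition \ref{prop:moves}. The saddles from $H^{(k)}$ to $\Lambda^k$, and from $\Lambda^k$ to $K_k$, also respect the orientations.
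\end{proof}

The filling in this proof joins the $i$th copy to the $(k+1-i)$th copy. This is consistent with Theorem \ref{thm:link}, and it leaves the following question.

\begin{question}
Is there a Legendrian knot that has an orientable Lagrangian filling but no orientable exact Lagrangian filling of any Maslov class?
\end{question}

\subsection{Other obstructions to exact fillings}
Etg\"u \cite{Etg} and Gao--Rutherford \cite{GR} found augmentations that satisfy the Seidel isomorphism but are not induced by exact fillings. In those examples the algebra suggests a filling that does not exist. Our examples go in the opposite direction: an embedded Lagrangian filling with vanishing Maslov class exists, although no graded augmentation over $\F_2$ satisfies the Seidel isomorphism.

Treumann and Zaslow \cite{TZ} exclude graded exact fillings of their Legendrian surfaces by showing that, for large $q$, the moduli space of sheaves has too few $\F_q$-points to contain a torus. Their non-exact fillings are smoothings of Harvey--Lawson cones. In our examples the singular exact model is a union of surfaces meeting along a circle, and Proposition \ref{prop:field} shows that it is the small fields that detect the failure of exactness by our method.

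\end{document}
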